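\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Exact Powers of 5 for Rogers--Ramanujan Subpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smoot proved that the weighted count $A_1(m)$ of Rogers--Ramanujan subpartitions is divisible by $5^n$ whenever $5^{2n}$ divides $24m-1$. We show that the other prime factors of $24m-1$ contribute further powers of 5, according to how they split in $\Q(\sqrt{-3},\sqrt{-10})$. This yields a formula for the 5-adic valuation of $A_1(m)$ which is exact up to the full modulus of Ramanujan's congruence for $p(m)$. We deduce the exact modulus on every arithmetic progression in the same range, and the complete list of congruences $A_1(5^kn+B)\equiv0\pmod{5^j}$.
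\end{abstract}

\section{Introduction}

Many congruence families in the theory of partitions are modeled on the following property of the partition function $p(m)$, found by Ramanujan and proved by Watson \cite{Watson}.

\begin{theorem}\label{ram}
If $5^v$ divides $24m-1$, then $5^v$ divides $p(m)$.
\end{theorem}

The hypothesis involves only the power of 5 in $24m-1$. We will see that for a close relative of $p(m)$, the remaining prime factors matter just as much.

\begin{definition}
Let $a_1\ge\dots\ge a_k$ be the parts of a partition, and put $a_{k+1}=0$. Its Rogers--Ramanujan subpartition is the longest initial segment $(a_1,\dots,a_l)$, possibly empty, in which successive parts differ by at least 2 and $a_l>a_{l+1}$. We write $A_1(m)$ for the sum of the lengths $l$ over all partitions of $m$.
\end{definition}

Thus $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ give the lengths $1,2,0,1,0$, and $A_1(4)=4$. Choi, Kim, and Lovejoy \cite[Proposition 6.4]{CKL} showed that 5 divides $A_1(25n+24)$, and predicted a family modulo all powers of 5. Smoot \cite{Smoot} established such a family by the method of Paule and Radu \cite{PR}.

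\begin{theorem}[Smoot]\label{smoot}
If $5^v$ divides $24m-1$, then $5^{\lfloor v/2\rfloor}$ divides $A_1(m)$.
\end{theorem}

Let $\nu$ be the 5-adic valuation, with $\nu(5)=1$. For $m\ge1$ we always write
\[
24m-1=5^vN,\quad 5\nmid N,\qquad
\kappa=\begin{cases}v+1,& v\ge2\text{ even and }N\equiv\pm1\ (\mathrm{mod}\ 5),\\ v,&\text{otherwise.}\end{cases}
\]
Let $\psi_3$ and $\psi_{10}$ be the quadratic characters of $\Q(\sqrt{-3})$ and $\Q(\sqrt{-10})$, of conductors 3 and 40. For $d=3,10$, let $\omega_d$ count the primes $\ell$ which divide $N$ to an odd power and have $\psi_d(\ell)=-1$. Since $24m-1\equiv2\pmod3$, the number $v+\omega_3$ is odd. The simplest form of our result is the following.

\begin{theorem}\label{simple}
For all $m\ge1$,
\[
\nu(A_1(m))\ge\min\left\{\kappa,\ \frac{v+\omega_3-1}{2}+\omega_{10}\right\}.
\]
For any given $v,\omega_3,\omega_{10}$ with $v+\omega_3$ odd and $(v+\omega_3-1)/2+\omega_{10}<v$, equality holds for infinitely many $m$.
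\end{theorem}

This contains Theorem \ref{smoot}, and can double its exponent. For instance, if $125\mid 24m-1$ and $17\,\|\,24m-1$, then 125 divides $A_1(m)$, whereas Theorem \ref{smoot} guarantees only 5. The bound comes from an exact formula.

\begin{definition}
A prime $\ell\ge7$ has type $0$, $1$, $2$ or $3$ according as $(\psi_3(\ell),\psi_{10}(\ell))$ equals $(1,1)$, $(-1,1)$, $(1,-1)$ or $(-1,-1)$.
\end{definition}

\begin{theorem}\label{main}
There is a function $w$ on the primes $\ell\ge7$, with $w(\ell)=0$ for type $0$ and $w(\ell)-i/2\in\{0,1,2,\dots,\infty\}$ for type $i\ge1$, such that for all $m\ge1$,
\begin{equation}\label{exact}
\min\{\kappa,\ \nu(A_1(m))\}=\min\left\{\kappa,\ \frac{v-1}{2}+\delta(N)\right\}.
\end{equation}
Here $\delta(N)$ is the sum of $w(\ell)+\nu(e+1)$ over those prime powers $\ell^e\,\|\,N$ for which $e$ is odd or $\ell$ has type $0$. Moreover:
\begin{enumerate}
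\item If $\ell$ has type $1$, write $\ell$ or $2\ell$ as $x^2+10y^2$. Then $w(\ell)=1/2$ if and only if $5\nmid y$.
\item If $\ell$ has type $2$, write $\ell=x^2+3y^2$. Then $w(\ell)=1$ if and only if $25\nmid xy(x^2-y^2)(x^2-9y^2)$.
\item For each $i$, a positive proportion of the primes of type $i$ have $w(\ell)=i/2$.
\item The cutoff $\kappa$ cannot be raised. For each $v\ge1$ and each value of $\left(\frac N5\right)$, there are $m$ with $\delta(N)$ arbitrarily large and $\nu(A_1(m))=\kappa$.
\end{enumerate}
\end{theorem}

In particular, for $v\ge1$, Parts 1 and 2 suffice to decide from the factorization of $24m-1$ whether the exponent $\lfloor v/2\rfloor$ is exact at a given $m$.

Next consider a progression $Mn+B$ with $0\le B<M$. Put $b=24B-1$ and $u=\nu(\gcd(M,b))$. Let $N_0$ be the product of the prime powers $\ell^e\,\|\,b$ with $\ell\ge7$ and $\ell^{e+1}\mid M$. Let $\iota=1$ if $5^{u+1}\mid M$ and $\psi_{10}(b/(5^uN_0))=-1$, and let $\iota=0$ otherwise. Define
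\[
\mu=\left\lceil\frac{u-1}{2}+\delta(N_0)\right\rceil+\iota .
\]

\begin{theorem}\label{prog}
Let $1\le j\le u+1$. Then $A_1(Mn+B)\equiv0\pmod{5^j}$ for all $n\ge0$ if and only if $j\le\mu$ and $p(Mn+B)\equiv0\pmod{5^j}$ for all $n\ge0$.

In particular, $5^{\min\{u,\mu\}}$ divides every $A_1(Mn+B)$, and if $\mu\le u$ then no higher power of $5$ does.
\end{theorem}

For many moduli, including all powers of 5, this settles the problem for every $j$.

\begin{corollary}
Let $j\ge1$. Then $A_1(m)\equiv0\pmod{5^j}$ in each of the following cases:
\begin{itemize}
\item[(a)] $24m\equiv1\pmod{5^{2j}}$;
\item[(b)] $24m\equiv1\pm2\cdot5^{2j-1}\pmod{5^{2j}}$;
\item[(c)] $24m\equiv1\pm5^{2j-2}\pmod{5^{2j-1}}$ and $j\ge2$.
\end{itemize}
Conversely, suppose that $M$ is not divisible by the square of a prime $\ell\ge7$, and that $A_1(Mn+B)\equiv0\pmod{5^j}$ for all $n\ge0$. Then $Mn+B$ is contained in one of these progressions.
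\end{corollary}

For $j\ge2$ there are thus exactly thirteen classes modulo $5^{2j}$ on which $5^j$ divides $A_1(m)$. Theorem \ref{smoot} supplies one of them. We claim no novelty for the progressions $25n+9$ and $25n+14$, or for the first instances of (c), which we believe are among the results and numerical observations of \cite[Section 6]{CKL}.

The idea of the proof is that the normalized iterates of $U_5$ converge to a Hecke eigenform. This principle goes back to Atkin and O'Brien \cite{AO,Atkin}; see Calegari \cite{Calegari} for a modern account. Wang \cite{Wang} has recently studied the least valuation among all coefficients of such iterates in great generality, and Raum \cite{Raum} has related congruences on progressions to Hecke eigenvalues modulo a prime. We are able to follow individual coefficients modulo all powers of 5 because the residual Galois representation of our eigenform has a Klein four-group as its projective image. Representations of this kind are studied in general by Bella\"iche \cite{Bel}.

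Section 2 splits the generating function into two modular pieces, and Section 3 introduces the Hecke operators. In Section 4 we construct the eigenform, taking Smoot's estimates for $U_5$ as input. The results above are proved in Section 5. Two lemmas which rest on the valence formula are deferred to Section 6.

Two questions are left open. We have no elementary analogue of Parts 1 and 2 for type 3, although (\ref{exact}) determines any $w(\ell)$, up to a prescribed bound, from one value of $A_1$. We also do not classify congruences modulo $5^j$ with $j>u+1$ for arbitrary $M$. By Lemma \ref{sep}, each of these entails a congruence for $p(m)$ beyond Theorem \ref{ram}, such as those in \cite{LO}.

\section{Generating Function}

Let $q=e^{2\pi i\tau}$, with $\tau$ in the upper half plane $\mathbb H$. We use
\[
t=\frac{\eta(5\tau)^6}{\eta(\tau)^6},\qquad \mathcal E=\frac{\eta(\tau)^{10}}{\eta(5\tau)^2},\qquad D=q\frac{d}{dq}.
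\]
The function $t$ is a Hauptmodul for $\Gamma_0(5)$, with its zero at $\infty$ and its pole at $0$. The form $\mathcal E$ has weight 4 on $\Gamma_0(5)$, vanishes only at the cusp $0$, and satisfies $\mathcal E\equiv1\pmod5$. We write $g[n]$ for the coefficient of $q^{n/24}$ in $g$, and define $U$ by $(Ug)[n]=g[5n]$.

By \cite[Theorem 3]{Smoot} we have $A_1(m)=\sum_{k\ge1}p(m-k^2)$. Hence
\begin{equation}\label{split}
2A_1(m)=a(m)-p(m),\qquad a(m)=\sum_{k\in\Z}p(m-k^2).
\end{equation}
The numbers $a(m)=F_0[24m-1]$ are the coefficients of the first component of
\[
F=\begin{pmatrix}F_0\\F_1\end{pmatrix}=\frac{\Theta}{\eta},\qquad
\Theta=\begin{pmatrix}\sum_{k\in\Z}q^{k^2}\\[2pt] \sum_{k\in\Z}q^{(k+1/2)^2}\end{pmatrix}.
\]

For $p(m)$ we use Watson's expansions, as given in \cite{HH}. For $v\ge1$,
\begin{equation}\label{wat}
U^v(1/\eta)=\frac1{\eta_v}\sum_{i\ge1}x_{v,i}t^i,\qquad \nu(x_{v,1})=v,\qquad \nu(x_{v,i})\ge v+2\quad(i\ge2).
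\end{equation}
The sum is finite and has integer coefficients, and $\eta_v$ is $\eta(5\tau)$ for odd $v$ and $\eta(\tau)$ for even $v$.

\begin{lemma}\label{pl}
We have $\nu(p(m))\ge\kappa$. Equality holds if $v$ is odd and $N\in\{19,43\}$, and if $v\ge2$ is even and $N\in\{23,71\}$.
\end{lemma}

\begin{proof}
Modulo 5 we have $t/\eta\equiv\eta(\tau)^3\eta(5\tau)^4$. By Jacobi's identity for $\eta^3$, the right side involves only powers $q^{n/24}$ with $n\equiv3k^2\not\equiv\pm1\pmod5$. Both claims now follow from (\ref{wat}) and the expansions
\[
t/\eta(5\tau)=q^{19/24}(1+6q+\cdots),\qquad t/\eta(\tau)=q^{23/24}(1+7q+35q^2+\cdots).\qedhere
\]
\end{proof}

The two terms in (\ref{split}) come from forms of different weights, and this prevents cancellation along a whole progression.

\begin{lemma}\label{sep}
Let $0\le B<M$. If $5^j$ divides $A_1(Mn+B)$ for all $n\ge0$, then it divides $a(Mn+B)$ and $p(Mn+B)$ for all $n\ge0$.
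\end{lemma}

\begin{proof}
The functions $F_0(24\tau)$ and $1/\eta(24\tau)$ are weakly holomorphic forms of weights $0$ and $-1/2$ on $\Gamma_0(576)$, with real characters. Put $M_1=24M$ and $R=2880M_1^2$. Let $g$ and $h$ be the subseries of these two forms on the exponents congruent to $24B-1$ modulo $M_1$. They are linear combinations of translates by multiples of $1/M_1$.

Let $\gamma\in\Gamma_0(R)$ have bottom row $(c,d)$, with $d\equiv1\pmod{24}$ and $d^2\equiv1\pmod{M_1}$. Conjugating $\gamma$ by such a translation gives an integer matrix with the same $c$, and with $d$ changed by a multiple of $c/M_1$. This preserves the characters and the theta multiplier, whose values here are $\pm1$. Thus $g^2$ and $h^2$ are invariant under $\gamma$ in weights $0$ and $-1$. In particular they are modular on $\Gamma_1(R)$.

By hypothesis $g\equiv h\pmod{5^j}$. Suppose that the largest power $5^i$ dividing $g$ has $i<j$. The Eisenstein series
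\[
E=1+10\sum_{n\ge0}\left(\frac{q^{5n+2}}{1-q^{5n+2}}-\frac{q^{5n+3}}{1-q^{5n+3}}\right)
\]
has weight 1 on $\Gamma_1(5)$. So $5^{-2i-1}(g^2-Eh^2)$ is a form of weight 0 on $\Gamma_1(R)$ with integer coefficients.

Diamond operators preserve the integrality of the expansion at $\infty$ of a holomorphic form on $\Gamma_1(R)$ \cite[Section 12.3]{DI}. Multiplying by a power of $\eta^{24}$ extends this to weakly holomorphic forms. Take $d\equiv-1$ modulo the power of 5 in $R$, and $d\equiv1$ modulo the rest of $R$. The corresponding operator fixes $g^2$ and $h^2$ and negates $E$. Therefore $5^{-2i-1}(g^2+Eh^2)$ is integral too. Adding, we find that $5^{2i+1}$ divides $g^2$, a contradiction.
\end{proof}

\section{Setup for a Proof by Multiplicativity}

\subsection{The Spaces $\mathcal V_r$}

The transformation laws of $\Theta$ and $\eta$ give $F(\gamma\tau)=\rho(\gamma)F(\tau)$ for $\gamma\in\mathrm{SL}(2,\Z)$, where
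\[
\rho\mat1101=\begin{pmatrix}\zeta^{-1}&0\\0&\zeta^5\end{pmatrix},\qquad
\rho\mat0{-1}10=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad \zeta=e^{2\pi i/24}.
\]
These matrices have no common eigenvector, so $\rho$ is irreducible. Since $F_0$ and $F_1$ are quotients of theta series, $\ker\rho$ is a congruence subgroup. It contains $-I$ and all its cusps have width 24, so it has level 24 by Wohlfahrt's theorem \cite{Wohl}. We regard $\rho$ as a representation of $\mathrm{SL}(2,\Z/24\Z)$, a group onto which $\Gamma_0(5)$ surjects.

Every $r$ prime to 6 has $r^2\equiv1\pmod{24}$. By Schur's lemma, $\rho(rI)=\chi(r)I$ for a real character $\chi$ modulo 24. Define
\[
\rho_r\mat abcd=\rho\mat a{rb}{rc}d .
\]
The generators $\mat1101$ and $\mat10{-1}1$ are conjugate, and on each of them $\rho_5(\gamma)=\rho(\gamma)^5=\zeta^{-4}\rho(\gamma)$. Hence
\begin{equation}\label{twist}
\rho_5=\upsilon\rho,\qquad\text{where $\upsilon$ is the character of $\eta^{-4}$.}
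\end{equation}

\begin{definition}
Let $\mathcal W_r$ be the space of holomorphic maps $g:\mathbb H\to\C^2$, meromorphic at the cusps, with $g(\gamma\tau)=\rho_r(\gamma)g(\tau)$ for all $\gamma\in\Gamma_0(5)$. Let $\mathcal V_r$ be the subspace of those which vanish at $\infty$.
\end{definition}

By irreducibility, $g\in\mathcal W_r$ is determined by its first component $g_0$. The two components involve only $q^{n/24}$ with $n\equiv-r$ and $n\equiv5r\pmod{24}$, respectively. These classes differ, so we may write $g[n]$ for the coefficient in whichever component it occurs. We have $F\in\mathcal W_1$ and
\[
G:=F(5\tau)\in\mathcal W_5 .
\]

\subsection{The Hecke Operators}

Put $T_5=U$, and for primes $\ell\ge7$ put
\[
(T_\ell g)[n]=g[\ell n]+\chi(\ell)\ell^{-1}g[n/\ell].
\]
These operators commute and preserve 5-integrality. We extend the notation multiplicatively to all $n$ prime to 6, with $T_{5^e}=U^e$ and
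\[
T_{\ell^{e+1}}=T_\ell T_{\ell^e}-\chi(\ell)\ell^{-1}T_{\ell^{e-1}}\qquad(\ell\ge7).
\]
Then $(T_ng)[1]=g[n]$.

\begin{lemma}\label{hecke}
For each prime $\ell\ge5$, we have $T_\ell\mathcal W_r\subseteq\mathcal W_{r\ell}$ and $T_\ell\mathcal V_r\subseteq\mathcal V_{r\ell}$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of integer matrices $\mat abcd$ of determinant $\ell$, with $5\mid c$ and $5\nmid a$, which are congruent to $\alpha_0=\mat100\ell$ modulo 24. Its left cosets under $\Gamma_0(5)\cap\Gamma(24)$ are represented by the matrices $\mat1{24j}0\ell$ with $0\le j<\ell$, together with $\sigma\mat\ell001$ when $\ell\ne5$. Here $\sigma\in\Gamma_0(5)$ and $\sigma\equiv\ell I\pmod{24}$. Summing over these representatives gives $T_\ell g(\tau)=\ell^{-1}\sum_\alpha g(\alpha\tau)$.

Given $\gamma\in\Gamma_0(5)$, choose $\gamma'\in\Gamma_0(5)$ with $\gamma'\equiv\alpha_0\gamma\alpha_0^{-1}\pmod{24}$. The map $\alpha\mapsto\gamma'^{-1}\alpha\gamma$ permutes the cosets. Hence $T_\ell g(\gamma\tau)=\rho_r(\gamma')T_\ell g(\tau)$, and $\rho_r(\gamma')=\rho_{r\ell}(\gamma)$. Vanishing at $\infty$ is visible from the coefficients.
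\end{proof}

In particular,
\[
P:=UF=\begin{pmatrix}13q^{19/24}+\cdots\\ 2q^{1/24}+\cdots\end{pmatrix}\in\mathcal V_5 .
\]

\section{Subspace Structure}

\subsection{Lemmas}

The next two lemmas are proved in Section 6.

\begin{lemma}\label{basis}
Every $g\in\mathcal V_5$ is uniquely of the form $\alpha G+\beta P$, with $\alpha\in t\C[t]$ and $\beta\in\C[t]$. If $g$ has rational coefficients, then so do $\alpha$ and $\beta$.
\end{lemma}

\begin{lemma}\label{init}
\begin{enumerate}
\item If $n\not\equiv\pm1\pmod5$, then $P[n]\equiv0\pmod5$. Also $P[49]\equiv P[169]\equiv3$ and $P[91]\equiv2\pmod5$.
\item If $n\equiv\pm2\pmod5$, then $F_0[25n]\equiv20F_0[n]\pmod{25}$.
\end{enumerate}
\end{lemma}

In our notation, Smoot's operators are $U^{(0)}h=U(F_0h)/G_0$ and $U^{(1)}h=U(G_0h)/F_0$. The following statement is contained in \cite[Lemma 4 and Section 6]{Smoot}.

\begin{lemma}[Smoot]\label{est}
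There are $p_0,p_1\in\Z[[q]]$, with $p_1=P_0/G_0$, having the following properties. For $j\in\{0,1\}$ and $n\ge1$, each of $U^{(j)}(t^n)$ and $U^{(j)}(p_jt^n)$ is a finite sum
\[
\sum_{k\ge1}5^{\lfloor(5k-n-1)/2\rfloor}(x_k+y_kp_{1-j})t^k,\qquad x_k,y_k\in\Z,
\]
except that $U^{(1)}(p_1t)$ has an additional term in $\Z p_0$. Furthermore,
\begin{align*}
U^{(0)}p_0&=p_1-(1+p_1)(63\cdot5^2t+104\cdot5^5t^2+189\cdot5^7t^3+24\cdot5^{10}t^4+5^{13}t^5),\\
U^{(1)}p_1&=p_0(10+44\cdot5^3t+14\cdot5^6t^2+5^9t^3)\\
&\qquad+233\cdot5^2t+1188\cdot5^4t^2+317\cdot5^7t^3+31\cdot5^{10}t^4+5^{13}t^5,
\end{align*}
and $U^{(1)}(p_1/t)=13+25t+5p_0$.
\end{lemma}

All limits of series below are 5-adic and uniform in the coefficients. Define the compact $\Z_5$-modules
\begin{align*}
Y^{(j)}&=\Big\{\sum_{n\ge1}(25t)^n(x_n+y_np_j):x_n,y_n\in\Z_5\Big\},\\
Y&=\Big\{\sum_{n\ge1}(25t)^n(x_nG+y_nP):x_n,y_n\in\Z_5\Big\},\qquad X=\Z_5P\oplus Y.
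\end{align*}
The last sum is direct, because $P[1]=2$ while $g[1]=0$ for $g\in Y$. Every element of $Y$ or $Y^{(j)}$ is divisible by 25.

\begin{lemma}\label{eig}
There are $\Phi\in P+Y$ and $\lambda\in\Z_5$ with $\nu(\lambda)=1$ and $U^2\Phi=\lambda\Phi$. For each $n\ge0$ there are $c_n,c_n'\in\Z_5^\times$ such that
\begin{align}
U^{2n+1}F_0&\equiv5^nc_n\Phi_0\pmod{5^{2n+2}},\label{odd}\\
U^{2n+2}F_0&\equiv5^nc_n'\,U\Phi_0\pmod{5^{2n+3}}.\label{even}
\end{align}
If $T=T_{\ell_1}\cdots T_{\ell_k}$ with $\ell_1\cdots\ell_k\equiv1\pmod{24}$, then $T\Phi\in\Z_5\Phi$.
\end{lemma}

\begin{proof}
For $k,n\ge1$ we have $2n+\lfloor(5k-n-1)/2\rfloor\ge2k+1$. So Lemma \ref{est} gives
\begin{equation}\label{incl}
\begin{aligned}
U^{(0)}p_0&\in p_1+Y^{(1)},& U^{(0)}Y^{(0)}&\subseteq5Y^{(1)},\\
U^{(1)}p_1&\in10p_0+Y^{(0)},\quad& U^{(1)}Y^{(1)}&\subseteq25\Z_5p_0+5Y^{(0)}.
\end{aligned}
\end{equation}
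Put $J=U^2/5$. Elements of $\mathcal V_5$ are determined by their first components, so the finite expansions of Lemma \ref{est} compute $J$ on each of the vectors $P$, $t^nG$, $t^nP$. Composing the two rows of (\ref{incl}), we obtain
\[
JP\in2P+Y,\qquad JY\subseteq5X.
\]

For $g\in P+Y$, let $c(g)\equiv2\pmod5$ be the coordinate of $Jg$ along $P$, and put $\Psi(g)=Jg/c(g)\in P+Y$. If $g-g'\in5^iY$, then $Jg-Jg'\in5^{i+1}X$, and so $\Psi(g)-\Psi(g')\in5^{i+1}Y$. Thus $\Psi$ is a contraction. Its fixed point $\Phi$ is the required eigenvector, with $\lambda=5c(\Phi)$.

Now $X=\Z_5\Phi\oplus Y$, and induction gives $J^nY\subseteq5\Z_5\Phi+5^nY$. Hence
\begin{equation}\label{conv}
J^nP\in c_n\Phi+5^nY,\qquad J^nX\subseteq\Z_5\Phi+5^nY,
\end{equation}
with $c_n$ a unit. So $U^{2n+1}F\in5^nc_n\Phi+5^{2n}Y$, which proves (\ref{odd}).

Let $\varphi=\Phi_0/G_0\in p_1+Y^{(1)}$. By (\ref{incl}), $U^{(1)}\varphi\in5\Z_5^\times p_0+Y^{(0)}$. Solving for $25p_0$, we get
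\[
U^{(1)}Y^{(1)}\subseteq5\Z_5\,U^{(1)}\varphi+5Y^{(0)}.
\]
Therefore $U^{2n+2}F_0\in(5^nc_n+5^{2n+1}\Z_5)U\Phi_0+5^{2n+1}F_0Y^{(0)}$, which proves (\ref{even}).

Finally, $TP\in\mathcal V_5$ by Lemma \ref{hecke}, so $5^sTP\in X$ for some $s\ge0$ by Lemma \ref{basis}. Since $T$ commutes with $J$, (\ref{conv}) shows that $5^sT\Phi$ is congruent modulo $5^n$ to a multiple of $\Phi$, for every $n$. So $T\Phi$ is a multiple of $\Phi$. The factor lies in $\Z_5$ because $\Phi[1]=2$.
\end{proof}

\subsection{The Multiplicative Function}

Let $\mathbb T$ be the polynomial ring over $\Z_5$ in the symbols $T_\ell$, $\ell\ge5$. Let $\mathbb T_1$ be the subring spanned by the products $T$ in Lemma \ref{eig}. The eigenvalues on $\Phi$ define a homomorphism $\phi:\mathbb T_1\to\Z_5$. Each $T_\ell^2$ lies in $\mathbb T_1$, so $\mathbb T$ is integral over $\mathbb T_1$, and $\phi$ extends to a homomorphism $\mathbb T\to\overline{\Q}_5$. Fix an extension and put
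\[
f(n)=\phi(T_n),\qquad \gcd(n,6)=1.
\]
Then $f$ is multiplicative and satisfies the same recurrences as the $T_n$. Also $f(n)^2\in\Z_5$, so the values of $f$ are integers of $\Q_5(\sqrt2,\sqrt5)$. Since $f(5)^2=\lambda$, we have $\nu(f(5))=1/2$.

\begin{theorem}\label{mult}
The numbers $f(7)$ and $f(13)$ are units. For each $v\ge0$ there is a constant $C_v$, with $\nu(C_v)=(v-1)/2$, such that
\[
a(m)\equiv C_vf(N)\pmod{5^{v+1}}
\]
whenever $24m-1=5^vN$ with $5\nmid N$, and $24m-1\not\equiv\pm1\pmod5$.
\end{theorem}

\begin{proof}
For $n\equiv1\pmod{24}$ we have $T_n\in\mathbb T_1$, and so
\begin{equation}\label{one}
\Phi[n]=(T_n\Phi)[1]=2f(n).
\end{equation}
As $\Phi\equiv P\pmod5$, Lemma \ref{init} gives $f(49)\equiv f(169)\equiv4\pmod5$. From $f(\ell)^2=f(\ell^2)+\chi(\ell)/\ell$ we get $f(7)^2\equiv4\pm3$ and $f(13)^2\equiv4\pm2$. Thus $f(7)$, $f(13)$ and $f(91)$ are units.

For $n\equiv19\pmod{24}$, both $T_nT_{91}$ and $T_{91}^2$ lie in $\mathbb T_1$. Evaluating $(T_nT_{91}^2\Phi)[1]$ in two ways gives $f(91)^2\Phi[n]=f(n)f(91)\Phi[91]$. Hence $\Phi_0[n]=Cf(n)$, where $C=\Phi[91]/f(91)$ is a unit by Lemma \ref{init}.

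Now $a(m)=(U^vF_0)[N]$. If $v=2n+1$, then (\ref{odd}) gives the theorem with $C_v=5^nc_nC$. If $v=2n+2$, then (\ref{even}) gives it with $C_v=5^nc_n'Cf(5)$. If $v=0$, then Part 2 of Lemma \ref{init} gives it with $C_0=C_2/20$.
\end{proof}

\section{Main Theorem}

\subsection{The Values at Primes}

For primes $\ell\ge7$ we define
\[
w(\ell)=\nu(f(\ell))\ge0 .
\]
The primes 7 and 13 have type 0. The eight divisors of $455=5\cdot7\cdot13$ represent the units modulo 24. For $\ell\nmid455$, choose $d\mid455$ with $d\ell\equiv1\pmod{24}$. Then $2f(d)f(\ell)=\Phi[d\ell]\in\Z_5$, and $5\mid d$ exactly when $\psi_3(\ell)=-1$. If $\ell$ has type 2, then $d\mid91$ and $\psi_{10}(d\ell)=-1$. This forces $d\ell\equiv\pm2\pmod5$, so 5 divides $\Phi[d\ell]$ by Lemma \ref{init}. Consequently
\begin{equation}\label{parity}
\begin{aligned}
w(\ell)&\in\{\tfrac12,\tfrac32,\dots,\infty\}&&\text{for types 1 and 3},\\
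w(\ell)&\in\{1,2,\dots,\infty\}&&\text{for type 2}.
\end{aligned}
\end{equation}
For $m=24,9,74$ we have $24m-1=25\cdot23,\ 5\cdot43,\ 25\cdot71$. From (\ref{split}),
\[
a(24)=5735,\qquad a(9)=90,\qquad a(74)=33495450,
\]
with valuations $1,1,2$. The primes $23,43,71$ have types $1,2,3$, and Theorem \ref{mult} gives
\begin{equation}\label{three}
w(23)=\tfrac12,\qquad w(43)=1,\qquad w(71)=\tfrac32 .
\end{equation}

To go further we attach a Galois representation to $f$. If $g\in\mathcal V_r$ and $k$ is large, then $\mathcal E^{5^k}g$ vanishes at both cusps. After replacing $\tau$ by $24\tau$, its components are cusp forms of weight $4\cdot5^k$ on $\Gamma_0(2880)$ with character $\chi$. Moreover $\mathcal E^{5^k}\to1$.

For $d\mid455$, the vector $T_d\Phi$ is a limit of elements of $\mathcal V_{5d}$ with 5-integral rational coefficients. By (\ref{one}), its second component is
\[
2f(d)\sum_{n\equiv d\ (\mathrm{mod}\ 24)}f(n)q^{n/24},
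\]
and $f(d)\ne0$. So $\sum_{\gcd(n,6)=1}f(n)q^n$ is a normalized 5-adic cuspidal eigenform of weight 0, tame level 576 and character $\chi$. Every 5-adic system of Hecke eigenvalues has an associated Galois representation (see \cite[Section 2]{Emerton}). Explicitly, there is a continuous representation
\[
\pi:\mathrm{Gal}(\overline{\Q}/\Q)\to\mathrm{GL}(2,\mathcal O),
\]
unramified at all $\ell\ge7$, with $\tr\pi(\mathrm{Frob}_\ell)=f(\ell)$ and $\det\pi(\mathrm{Frob}_\ell)=\chi(\ell)/\ell$. Here $\mathcal O$ is the ring of integers of a finite extension of $\Q_5$. Let $\mathfrak m$ be its maximal ideal, and $\mathbb F=\mathcal O/\mathfrak m$.

\begin{lemma}\label{primes}
If $\ell$ has type $0$, then $f(\ell)^2\equiv4\chi(\ell)/\ell\pmod5$, so that $w(\ell)=0$. If $\ell$ has type $3$, then $w(\ell)\ge3/2$. Parts 1, 2 and 3 of Theorem \ref{main} hold.
\end{lemma}

\begin{proof}
Let $K=\Q(\sqrt{-3},\sqrt{-10})$. Its quadratic subfields are $K_i=\Q(\sqrt{d_i})$, with $(d_1,d_2,d_3)=(-10,-3,30)$. Let $H$ and $H_i$ be the absolute Galois groups of $K$ and $K_i$. A prime has type 0 if its Frobenius lies in $H$, and type $i\ge1$ if it lies in $H_i\setminus H$.

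\emph{Step 1: the reduction of $\pi$.} By (\ref{parity}) and Chebotarev's theorem, the trace of the reduction $\bar\pi$ vanishes outside $H$. By the Brauer--Nesbitt theorem, $\bar\pi$ and $\bar\pi\otimes\psi$ have the same semisimplification for all four characters $\psi$ of $\mathrm{Gal}(K/\Q)$. A sum of two characters has at most two self-twists. So $\bar\pi$ is absolutely irreducible, and $\bar\pi\cong\bar\pi\otimes\psi$.

The four intertwining matrices are eigenvectors for conjugation by $\bar\pi$, with the four distinct characters $\psi$. They therefore span the matrix algebra. It follows that $\bar\pi(\sigma)$ is scalar exactly when $\sigma\in H$. Since $f(\ell)^2\in\Z_5$, this proves the claim about type 0.

\emph{Step 2: coordinates.} The image of $H$ in $\mathrm{PGL}(2,\mathcal O)$ is a pro-5 group. So a Sylow 2-subgroup of the projective image of $\pi$ maps isomorphically onto $\mathrm{Gal}(K/\Q)$. Choose $\sigma_i\in H_i\setminus H$ representing its three involutions, and put $I_i=\pi(\sigma_i)$. Each $I_i^2$ is a unit scalar, each $I_i$ has trace zero, and $I_jI_k$ is a unit multiple of $I_i$ when $\{i,j,k\}=\{1,2,3\}$. Hence the $I_i$ anticommute, and $1,I_1,I_2,I_3$ is a basis of $M_2(\mathcal O)$, orthogonal for the trace form. For $h\in H$ write
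\[
\pi(h)=c(h)\Big(1+\sum_{i=1}^3x_i(h)I_i\Big),\qquad c(h)\in\mathcal O^\times,\quad x_i(h)\in\mathfrak m .
\]
Then $\tr\pi(h\sigma_i)$ is a unit multiple of $x_i(h)$. By Chebotarev's theorem, $s_i:=\min_h\nu(x_i(h))$ is the least value of $w$ on the primes of type $i$, and a positive proportion of them attain it. By (\ref{parity}) and (\ref{three}),
\[
s_1=\tfrac12,\qquad s_2=1,\qquad s_3\in\{\tfrac12,\tfrac32\}.
\]

\emph{Step 3: an additive character.} Suppose that $s_i<s_j+s_k$. Write $x_l=x_l(h)$ and $x_l'=x_l(h')$. Multiplying out, we find a unit $\epsilon_i$ such that
\[
x_i(hh')=\frac{x_i+x_i'+\epsilon_i(x_jx_k'-x_kx_j')}{1+\sum_lx_lx_l'I_l^2}.
\]
Divide $x_i$ by a fixed element of valuation $s_i$ and reduce modulo $\mathfrak m$. By this formula, the result is a nonzero homomorphism $\xi:H\to\mathbb F$.

It is fixed under conjugation by $\sigma_i$ and vanishes at $\sigma_i^2$. So $\xi(h\sigma_i)=\xi(h)$ extends it to a homomorphism on $H_i$. This extension is unique, and hence conjugation by $\sigma_j$ negates $\xi$ on $H_i$, as it does on $H$. For $\ell$ of type $i$, and $\mathfrak l$ a prime of $K_i$ above $\ell$, we have
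\begin{equation}\label{crit}
w(\ell)=s_i\iff\xi(\mathrm{Frob}_{\mathfrak l})\ne0 .
\end{equation}

\emph{Step 4: class field theory.} The local unit groups of $K_i$ above 2 and 3 have no quotient of order 5, so $\xi$ is unramified outside 5. The class numbers of $K_1,K_2,K_3$ are $2,1,2$. So the local component
\[
\xi_5:\Z_5[\sqrt{d_i}]^\times\to\mathbb F
\]
is nonzero. It vanishes on global units, and for $\alpha$ prime to 5 the value of $\xi$ at the ideal $(\alpha)$ is $\pm\xi_5(\alpha)$. It also vanishes on $\Z_5^\times$, since conjugation negates it.

By the 5-adic logarithm, the pro-5 part of $\Z_5[\sqrt{d_i}]^\times/\Z_5^\times$ is isomorphic to $\Z_5$. Thus $\xi_5$ is determined up to a nonzero scalar, and we may take
\begin{align*}
\xi_5(x+y\sqrt{d_i})&=y/x \bmod 5&&(i=1,3),\\
\xi_5(\alpha)&=y'/(5x')\bmod5,\quad\text{where }\alpha^6=x'+y'\sqrt{-3}&&(i=2).
\end{align*}
Indeed, these formulas define nonzero homomorphisms which are trivial on $\Z_5^\times$. In the second, $5\mid y'$ because $\alpha^6$ is congruent modulo 5 to the norm of $\alpha$.

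\emph{Step 5: conclusion.} If $s_3=1/2$, then Steps 3 and 4 apply with $i=3$. But $\xi_5$ does not vanish on the unit $11+2\sqrt{30}$, a contradiction. Hence $s_3=3/2$, which proves the claim about type 3, and Part 3.

Steps 3 and 4 now apply with $i=1$ and with $i=2$. In Part 1, the ideal $(x+y\sqrt{-10})$ is either $\mathfrak l$, or $\mathfrak l$ times the prime above 2. That prime is self-conjugate, so $\xi$ vanishes on it, and (\ref{crit}) gives Part 1. In Part 2, we have $\mathfrak l=(\alpha)$ with $\alpha=x+y\sqrt{-3}$, and $y'=6xy(x^2-y^2)(x^2-9y^2)$. So (\ref{crit}) gives Part 2.
\end{proof}

\begin{lemma}\label{val}
If $\gcd(N,30)=1$, then $\nu(f(N))=\delta(N)$.
\end{lemma}

\begin{proof}
By multiplicativity we may take $N=\ell^e$. The roots $\alpha,\beta$ of $x^2-f(\ell)x+\chi(\ell)/\ell$ are units. With $z=\alpha/\beta$ we have
\[
f(\ell^e)=\beta^e(1+z+\dots+z^e).
\]
We use the fact that if $\nu(y-1)>1/4$, then $\nu(1+y+\dots+y^{n-1})=\nu(n)$. This follows from the 5-adic logarithm, and is clear for $y=1$.

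For type 0, Lemma \ref{primes} gives $5\mid(\alpha-\beta)^2$. So $\nu(z-1)\ge1/2$, and $\nu(f(\ell^e))=\nu(e+1)$.

For the other types, $\nu(z+1)=w(\ell)\ge1/2$. If $e$ is even, then $1+z+\dots+z^e$ is a unit. If $e$ is odd, it equals $(1+z)(1+z^2+\dots+z^{e-1})$, which has valuation $w(\ell)+\nu(e+1)$.
\end{proof}

\subsection{Proof of Theorems \ref{simple} and \ref{main}}

Put $\Delta(m)=(v-1)/2+\delta(N)$. By (\ref{parity}), and because $v+\omega_3$ is odd, $\Delta(m)$ is a nonnegative integer or $\infty$. Theorem \ref{mult} and Lemma \ref{val} give
\begin{equation}\label{aval}
\min\{v+1,\ \nu(a(m))\}=\min\{v+1,\ \Delta(m)\}
\end{equation}
whenever $24m-1\not\equiv\pm1\pmod5$. Since $\kappa\le v+1$ and $\nu(p(m))\ge\kappa$, equation (\ref{split}) now yields (\ref{exact}) for $v\ge1$. For $v=0$, both sides of (\ref{exact}) are zero. The stated properties of $w$ are (\ref{parity}) and Lemma \ref{primes}.

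It remains to prove Part 4. Fix $v\ge1$ and put $c(n)=(U^v(1/\eta))[n]$. By Lemma \ref{pl}, there is $N_1\in\{19,43,23,71\}$ with the prescribed symbol modulo 5 and with $\nu(c(N_1))=\kappa$. Multiplying (\ref{wat}) by $\mathcal E^{5^k}$ for large $k$, we see that $\sum c(n)q^n$ is congruent modulo $5^{v+2}$ to a cusp form of half-integral weight on $\Gamma_0(2880)$, with real character and integer coefficients.

By Serre's theorem \cite[6.4]{Serre} and the Shimura correspondence \cite{Shimura}, as used in \cite{BO}, there is a prime $\ell\equiv1\pmod{2880\cdot5^{v+1}N_1}$ for which $T(\ell^2)$ acts on this form as multiplication by 2 modulo $5^{v+2}$. That is,
\[
c(\ell^2n)+\left(\frac n\ell\right)c(n)+c(n/\ell^2)\equiv2c(n)\pmod{5^{v+2}}.
\]
Since $\left(\frac{N_1}\ell\right)=1$, induction gives $c(N_1\ell^e)\equiv c(N_1)\pmod{5^{v+2}}$ for every even $e\ge0$.

Take $e=5^s-1$, with $s\ge\kappa$ arbitrary, and consider the progression
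\[
24m-1\equiv5^vN_1\ell^e\pmod{5^{v+1}\ell^{e+1}}.
\]
Its members all have the prescribed $v$ and symbol. They have $\delta(N)\ge s$, because $\ell$ has type 0, so (\ref{exact}) gives $5^\kappa\mid A_1(m)$ throughout. One member has $\nu(p(m))=\kappa$. By Lemma \ref{sep}, some member has $5^{\kappa+1}\nmid A_1(m)$. This proves Theorem \ref{main}.

The inequality in Theorem \ref{simple} follows, since $\delta(N)\ge\omega_3/2+\omega_{10}$. For equality, let $N$ be a squarefree product of $\omega_3$ primes with $w=1/2$, of $\omega_{10}$ primes with $w=1$, and of one prime of type 0. There are infinitely many primes of type 0 in every odd class modulo 8, so the last factor can be chosen in infinitely many ways to make $5^vN\equiv-1\pmod{24}$. \qed

\subsection{Proof of Theorem \ref{prog} and the Corollary}

By (\ref{split}) and Lemma \ref{sep}, the congruence for $A_1$ holds if and only if it holds for both $a$ and $p$. So we may assume it for $p$, and must show that it holds for $a$ exactly when $j\le\mu$.

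Radu \cite{Radu} proved that if $p(Mn+B)\equiv0\pmod5$ for all $n\ge0$, then $5\mid M$ and $b\not\equiv\pm1\pmod5$. Thus (\ref{aval}) applies to every $m$ in the progression, and each of these has $v+1\ge u+1\ge j$. It therefore suffices to prove that the least value of $\Delta(m)$ on the progression is $\mu$.

For $m$ in the progression we have $N=N_0N'$ with $\gcd(N_0,N')=1$. If $\iota=1$, then $v=u$ and $N'\equiv b/(5^uN_0)\pmod{120}$. In that case $\psi_{10}(N')=-1$, so $\delta(N')\ge1$. In all cases, then,
\[
\Delta(m)\ge\frac{u-1}2+\delta(N_0)+\iota .
\]
Since $\Delta(m)$ is an integer or $\infty$, we obtain $\Delta(m)\ge\mu$.

For the reverse inequality, we may move $b$ within its class modulo $24M$, which does not alter $u$, $N_0$ or $\iota$. We arrange that $b_1=b/(5^uN_0)$ is prime to 5 and has $\psi_{10}(b_1)=(-1)^\iota$. This is automatic if $5^{u+1}\mid M$. Otherwise $b_1$ can be given any class modulo 5, while its class modulo 24 stays fixed.

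Let $M''$ be the product of the prime powers $\ell^e\,\|\,M$ with $\ell\ge7$ and $\ell^e\mid b$, and write $M=M'M''$. Then $b_1$ is prime to $120M'$. Put $N_2=(M'')^{10}$, so that $\delta(N_2)=0$.

Let $N_3$ be a product of at most two primes not dividing $M$: one with $w=1/2$ if $\psi_3(b_1)=-1$, and one with $w=1$ if $\iota=1$. By Dirichlet's theorem there is a prime $\ell_0\nmid MN_3$ with
\[
N_2N_3\ell_0\equiv b_1\pmod{120M'},
\]
and $\ell_0$ necessarily has type 0. Then $5^uN_0N_2N_3\ell_0\equiv b\pmod{24M}$. The corresponding $m$ lies in the progression, and
\[
\Delta(m)\le\frac{u-1}2+\delta(N_0)+\iota+\frac12 .
\]
By integrality, $\Delta(m)\le\mu$. This proves the equivalence. The last sentence of Theorem \ref{prog} follows, since Theorem \ref{ram} supplies the congruence for $p$ when $j\le u$.

In the Corollary we have $N_0=1$, and so $\mu=\lfloor u/2\rfloor+\iota$. If $5^{u+1}\mid M$, then $b/5^u$ is congruent to 3 modulo 8 for odd $u$, and to 7 for even $u$. Hence in that case $\iota=1$ exactly when $b/5^u\equiv\pm2\pmod5$ with $u$ odd, or $b/5^u\equiv\pm1\pmod5$ with $u$ even.

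If $u=0$, there is no congruence modulo 5: either $\mu=0$, or $b\equiv\pm1\pmod5$ and Radu's theorem applies. If $u\ge1$, then $\mu\le u$, so $5^\mu$ is the exact modulus. Finally, $j\le\mu$ means that either $u\ge2j$, or $\iota=1$ and $u\in\{2j-1,2j-2\}$. These are the cases (a), (b) and (c). \qed

\section{Initial Cases}

It remains to prove Lemmas \ref{basis} and \ref{init}. We use only Section 3 and Lemma \ref{est}.

\subsection{Preliminaries}

Let $\ord_\infty g$ and $\ord_0g$ be the least exponents of $q$ in $g(\tau)$ and in $g(-1/(5\tau))$. Thus $\ord_0t=-1$, $\ord_0F=-5/24$ and $\ord_0G=-1/24$. For $g\in\mathcal W_r$,
\begin{equation}\label{ordU}
\ord_0Ug\ge\min\{5\ord_0g,\ \ord_\infty g\}.
\end{equation}
Indeed, $\mat1{24j}05\mat0{-1}50$ acts as $\tau\mapsto-1/(25\tau)$ for $j=0$, and lies in $\Gamma_0(5)\mat5{*}05$ for $1\le j\le4$. In particular $\ord_0P\ge-25/24$.

Let $r\in\{1,5\}$, and suppose that $W=\det(g,g')\ne0$ with $g,g'\in\mathcal W_r$. Then $W$ transforms by the character $\det\rho_r$. By (\ref{twist}), this character equals $-1$ on the elements of order 4. The group $\Gamma_0(5)$ has exactly two elliptic points, both of order 2, and $W$ must vanish to odd order at each. The valence formula therefore reads
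\begin{equation}\label{valence}
\ord_\infty W+\ord_0W+1+Z=0,
\end{equation}
where the integer $Z\ge0$ counts the zeros beyond a simple zero at each elliptic point.

\begin{proof}[Proof of Lemma \ref{basis}]
Take $W=\det(G,P)=2q^{-1/6}+\cdots$. We have $\ord_0W\ge-26/24$, so (\ref{valence}) gives $Z\le1/4$. Hence $Z=0$. For $g\in\mathcal V_5$, Cramer's rule gives $g=\alpha G+\beta P$ with
\[
\alpha=\det(g,P)/W,\qquad\beta=\det(G,g)/W.
\]
These are modular functions for $\Gamma_0(5)$. Their numerators vanish at the elliptic points, so they have no poles in $\mathbb H$. The components of $g$ are $O(q^{19/24})$ and $O(q^{1/24})$, so $\alpha=O(q)$ and $\beta=O(1)$. Thus $\alpha\in t\C[t]$ and $\beta\in\C[t]$. Uniqueness and rationality follow from the same formulas.
\end{proof}

We also need a test for vanishing.

\begin{lemma}\label{zero}
Let $r\in\{1,5\}$ and $g\in\mathcal W_r$. If $g[n]=0$ for all $n<24$, and $\ord_0g\ge\ord_0F(r\tau)-1$, then $g=0$.
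\end{lemma}

\begin{proof}
The orders of $\det(F(r\tau),g)$ at $\infty$ and $0$ are at least $28/24$ and $-34/24$ if $r=1$, and at least $20/24$ and $-26/24$ if $r=5$. This contradicts (\ref{valence}) unless the determinant vanishes. So $g=\alpha F(r\tau)$ for a modular function $\alpha$ on $\Gamma_0(5)$. It has no poles in $\mathbb H$, since $F_0$ has no zeros by the triple product identity. It has at most a simple pole at $0$, and the first components show that $\alpha=O(q^2)$. Hence $\alpha=0$.
\end{proof}

\subsection{Computing the Initial Cases}

The function $L=Dt/t=1+6q+\cdots$ is a holomorphic form of weight 2 on $\Gamma_0(5)$. Put
\[
Q=F-\eta^4\mathcal E^{-1}LG=\begin{pmatrix}-9q^{23/24}+\cdots\\2q^{5/24}+\cdots\end{pmatrix}.
\]
We claim that
\begin{align}
5P-G&=24\,\eta^{-4}DF,\label{I}\\
P+G&=\eta^{-4}LF,\label{II}\\
U(P/t)&=13F+25tF+5Q.\label{III}
\end{align}
By (\ref{twist}), every term in (\ref{I}) and (\ref{II}) lies in $\mathcal W_5$, and each has order at least $-25/24$ at $0$. Every term in (\ref{III}) lies in $\mathcal W_1$ and has order at least $-29/24$ at $0$; for the left side we use (\ref{ordU}). So by Lemma \ref{zero} it suffices to compare coefficients with $n<24$. The definitions give
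\begin{align*}
F_0&=q^{-1/24}(1+3q+\cdots),\qquad F_1=2q^{5/24}+\cdots,\\
P_0&=q^{19/24}(13+90q+435q^2+1702q^3+5735q^4+17383q^5+\cdots),\\
P_1&=q^{1/24}(2+20q+138q^2+\cdots),\\
1/t&=q^{-1}-6+9q+10q^2-30q^3+6q^4+\cdots.
\end{align*}
At $n=-5,1,19$, both sides of (\ref{I}) have the coefficients $-1,10,65$, and both sides of (\ref{II}) have $1,2,13$. At $n=-1,5,23$, both sides of (\ref{III}) have $13,36,19$. No other $n<24$ occurs, so the three identities hold.

\begin{proof}[Proof of Lemma \ref{init}]
Subtract four times (\ref{II}) from (\ref{I}). Since $\Theta/\eta(5\tau)=t^{-1/6}F$, this gives
\[
P=5G+24\,\frac{\eta(5\tau)}{\eta(\tau)^5}\,D\!\left(\frac{\Theta}{\eta(5\tau)}\right).
\]
Hence $P\equiv24D\Theta/\eta(5\tau)\pmod5$. Adding the two components,
\[
\sum_nP[n]q^{n/24}\equiv2\sum_{k\ge1}\sum_{j\ge0}k^2p(j)\,q^{(6k^2+120j-5)/24}\pmod5 .
\]
The terms which survive have $5\nmid k$, and so $n\equiv k^2\equiv\pm1\pmod5$. The values $n=49,169,91$ arise only from $(k,j)=(3,0),(3,1),(4,0)$, respectively. This proves Part 1.

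Next, (\ref{I}) gives $DF\equiv\eta^4G\pmod5$. Also $DG\equiv0$ and $L\equiv4D\eta/\eta\pmod5$. Differentiating again, we get $D^2F\equiv\eta^4LG$, and so $Q\equiv F-D^2F\pmod5$. That is,
\[
Q[n]\equiv(1-n^2)F[n]\pmod5 .
\]
Comparing (\ref{III}) with the last relation of Lemma \ref{est} shows that $Q_0=p_0F_0$. The formula for $U^{(1)}p_1$ in that lemma then gives $U^2F_0\equiv10Q_0\pmod{25}$. For $n\equiv\pm2\pmod5$ we have $1-n^2\equiv2\pmod5$, and Part 2 follows.
\end{proof}

\end{document}
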